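\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A blind robot with a shrinking stride solves every maze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leader and Spink asked whether a single infinite sequence of compass instructions guides a blind robot through every maze in the square lattice. The answer is known to be positive for mazes in which almost all vertical edges are present, and a random sequence is known to fail. We prove that such a sequence exists for \emph{all} mazes, in every dimension, as soon as the stride of the robot is halved infinitely often, however rarely, and the strides have infinite sum. With unit stride, we give an explicit sequence which solves every maze once its vertices are replaced by cross-shaped rooms. The case of unit stride in arbitrary planar mazes remains open.
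\end{abstract}

\maketitle

\section{Introduction}

A \emph{maze} is a connected subgraph of the lattice $\mathbb{Z}^d$ which contains the origin. A robot is placed at the origin and receives a sequence of directions. It takes a step in the given direction if the maze allows this, and otherwise it stays where it is. It reports nothing. The sequence \emph{solves} the maze if the robot visits every vertex. Any countable family of mazes is solved by one sequence, because the mazes can be attended to in turn. For finite graphs, the lengths of such sequences have been studied since \cite{AKLLR}.

In 2011, Leader and Spink asked whether one sequence solves all of the uncountably many mazes in $\mathbb{Z}^2$ (see \cite[Question~1.3]{DT}). David and Tiba constructed a sequence for the mazes obtained by deleting arbitrary horizontal edges and finitely many vertical edges in consecutive columns \cite[Theorem~1.4]{DT}. A uniformly random sequence almost surely solves any given planar maze, but Aru, Groenland, Johnston, Narayanan, Roberts and Scott showed that it almost surely fails in some maze \cite[Theorem~1.1]{Aru}. Timperi, LaValle and LaValle studied blind robots whose steps may be arbitrarily short, and found universal plans for bounded planar regions with sufficiently regular boundary \cite{TLL}. Their argument rests on the fact that a bounded region has only finitely many discretizations at each scale.

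Here we answer the question of Leader and Spink, with no restriction on the maze, for robots with a shrinking stride. Regard a maze as a union of unit segments, and let the $t$-th step have a prescribed length $s_t$, where $s_1\geqslant s_2\geqslant\cdots$ belong to $\{1,\frac12,\frac14,\dots\}$. Clearly we need $\sum s_t=\infty$. We prove that if $(s_t)$ is not eventually constant, then one sequence of directions solves every maze in $\mathbb{Z}^d$ (Theorem~\ref{main}). The idea is to record what the robot has encountered in the fractional part of its position. Our method does not decide the question in its original form, where $s_t=1$ for all $t$.

The last section concerns what we can prove with unit stride. We give an explicit sequence which solves a class of mazes containing a sevenfold enlargement of every maze, with short spurs attached (Theorem~\ref{rooms}). Thus no feature of the large-scale geometry, such as spirals or infinitely many ends, prevents a class of mazes from being solvable.

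\section{The stacks}\label{stacks}

A \emph{direction} is one of the vectors $\pm e_1,\dots,\pm e_d$. We identify a maze $M$ with the union of its edges in $\mathbb{R}^d$, disregard the maze without edges, and measure distances along $M$. The \emph{arms} of a vertex $v$ are the directions $a$ with $[v,v+a]\subseteq M$. A vertex with one arm is a \emph{leaf}, and a vertex with at least three arms is a \emph{junction}.

The \emph{move} $(a,\ell)$ slides a robot from $x$ to $x+\ell'a$, where $\ell'\in[0,\ell]$ is maximal with $[x,x+\ell'a]\subseteq M$. The robot \emph{visits} all points of this segment. Note that a robot in the interior of an edge ignores every move perpendicular to that edge. A \emph{program} is a finite sequence of moves whose lengths are positive dyadic rationals. All positions below have dyadic coordinates.

It is convenient to think of finitely many robots, each in a maze of its own, all obeying the same program. The difficulty is that steering one robot to its target drives the others away from theirs, into parts of their mazes where further cases have to be distinguished. We therefore need to control the bystanders. A robot next to a junction can be kept there, by switching it between three arms. A robot in a long unbranched corridor cannot be kept still: it may have to be pushed along in front of the robot that we are steering. We shall bring it back by undoing our operations in reverse order, as in reversible computation \cite{Bennett}. This fails if it has been pushed into a leaf, but in that case it is confined for a different reason. The following bookkeeping makes these manoeuvres possible.

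Suppose that every robot is in the interior of an edge. An \emph{arrangement} expresses the position of each robot $r$ as
\[v_r+\delta_r a_r,\qquad 0<\delta_r<1,\]
where $v_r$ is a vertex of its maze and $a_r$ is an arm of $v_r$, subject to the condition
\begin{equation}\label{room}
\delta_r+\delta_{r'}<1\quad\mbox{whenever } a_r=-a_{r'}.
\end{equation}
We call $v_r$ the \emph{base} and $\delta_r$ the \emph{depth} of $r$. The robots with $a_r=a$ form \emph{stack~$a$}. Within a stack, a robot is \emph{above} another if its depth is strictly smaller. The robots of one stack which have a given depth form a \emph{batch}.

By $(c,\varepsilon)$ we always mean a move of dyadic length less than $1$, chosen anew each time, which is so short that no robot in the interior of an edge reaches a vertex. If some robots are standing at their bases, this move puts those that have the arm $c$ on top of stack $c$ and leaves the others standing. It preserves (\ref{room}) and the order within every stack. We now define three operations on arrangements.\vspace{5pt}

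{\bf Popping.} Let $a$ and $b$ be directions and let $\delta>0$. To \emph{pop stack $a$ to depth $\delta$, sparing $b$}, list the batches of stack $a$ of depth at most $\delta$, from the top down. For each of them in turn, perform the move $(-a,\eta)$, where $\eta$ is its current depth, and then the moves $(c,\varepsilon)$ for all directions $c\neq a$, with $b$ last if $b\neq a$. When all listed batches have been treated, perform $(a,\varepsilon)$.

The move $(-a,\eta)$ brings the members of the batch to their bases. By (\ref{room}), it brings no other robot to a vertex. The short moves then send each member into the first available arm other than $a$. A member whose base is a leaf has no such arm, and it stands at its base until the final move. If the spared direction is not mentioned, it is arbitrary.\vspace{5pt}

{\bf Sending.} Suppose that the top batch of stack $a$ has depth $\eta$ and that the bases of all its members have the arm $b$. The moves $(-a,\eta),(b,\varepsilon)$ \emph{send} this batch to the top of stack $b$.\vspace{5pt}

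{\bf Shifting.} Suppose that all robots of stack $-b$ are based at leaves. To \emph{shift stack $b$}, first bring the robots of stack $-b$, if there are any, to their bases by the move $(b,\eta)$, where $\eta$ is their largest depth. By (\ref{room}), no robot of stack $b$ reaches a vertex. Next, without moving anything, rewrite the position $v+\delta b$ of each robot of stack $b$ as
\[(v+b)+(1-\delta)(-b).\]
Finally perform $(-b,\varepsilon)$. The former members of stack $b$ are now in stack $-b$, in the opposite order, and their bases have advanced by $b$. All other robots have kept their bases and stacks. Stack $b$ is empty, so (\ref{room}) still holds.\vspace{5pt}

The following properties can be read off from the definition of popping.

\begin{lemma}\label{pop}
Suppose that stack $a$ is popped to some depth, sparing $b$.
\begin{enumerate}
\item No base changes, and every popped robot visits its base.
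\item The robots that are not popped keep their stacks, their order and their ties.
\item A popped robot based at a leaf ends in stack $a$. Every other popped robot ends in a different stack, above all robots there that were not popped or were popped in an earlier batch.
\item\label{spare} A popped robot based at a junction does not end in stack $b$.
\item\label{nomerge} If no popped robot is based at a leaf, then robots from different batches end in different batches. Robots from one batch whose bases have the same arms end in one batch.
\end{enumerate}
\end{lemma}

\section{The program for finitely many robots}\label{finite}

Let $T$ be a set of robots. We say that an arrangement $X'$ \emph{refines $X$ on $T$} if every robot of $T$ has the same base and stack in both, and if $r$ is above $r'$ in $X'$ whenever $r,r'\in T$ and $r$ is above $r'$ in $X$. This relation is transitive.

\begin{lemma}\label{undo}
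Suppose that a pop transforms $X$ into $Y$, and that the bases of all robots of $T$ have degree two. Let $Y'$ refine $Y$ on $T$, and let $b$ be a direction. Then a sequence of pops, all sparing $b$, transforms $Y'$ into an arrangement which refines $X$ on $T$.
\end{lemma}

\begin{proof}
Let $a$ be the stack that was popped, and let $G_1,\dots,G_k$ be the intersections of $T$ with the popped batches, from the top down. We treat $G_k,\dots,G_1$ in this order. When we come to $G_j$, its members lie in stacks other than $a$, above all robots of $T\setminus G_j$ that are still in those stacks, by Lemma~\ref{pop}. Pop each of these stacks to the depth of its lowest member of $G_j$. Among the robots of $T$, this pops exactly the members of $G_j$. Since their bases have degree two, they all return to stack $a$, above the robots already there. At the end, stack $a$ contains $G_1,\dots,G_k$ in this order, followed by its original unpopped members of $T$. The order of the other robots of $T$ has not changed.
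\end{proof}

\begin{lemma}\label{excursion}
Consider an arrangement, a robot $r$, and a path $v_0,v_1,\dots,v_m$ in its maze which starts at its base and has no junction among $v_0,\dots,v_{m-1}$. There is a sequence of pops and shifts with the following properties.
\begin{enumerate}
\item\label{tame} No robot gives up a base which is a junction, or a base which it has not visited.
\item\label{arrive} At some moment $r$ is based at $v_m$ and visits it.
\item\label{back} The base of each robot stays within distance $m$ of its initial base, up to and including the first moment at which it is a leaf or a junction. If there is no such moment, the robot ends with its initial base.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,\dots,m$, put $b=v_i-v_{i-1}$ and do the following.
\begin{itemize}
\item Pop all of stack $b$.
\item If $r$ is not in stack $b$, pop its stack to its depth, sparing $b$.
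\item Pop all of stack $-b$, sparing $b$.
\item Shift stack $b$.
\end{itemize}
Since $v_{i-1}$ has the arm $b$ and at most one other arm, $r$ is in stack $b$ after the second operation. After the third, stack $-b$ contains only robots based at leaves, so the shift is permitted. It changes the base of $r$ to $v_i$. After the first operation, stack $b$ contains only robots based at leaves. Hence, by Lemma~\ref{pop}(\ref{spare}), no shifted robot was based at a junction. Moreover, each shifted robot has just been popped and so has visited its base. After these $m$ rounds, pop the stack of $r$ to its depth. This completes the outward journey and gives (\ref{arrive}).

Let $T$ be the set of robots whose bases have had degree two throughout. We undo the operations of the outward journey in reverse order, in the following sense. If the operation transformed $X$ into $Y$, we transform a given refinement $Y'$ of $Y$ on $T$ into a refinement of $X$ on $T$. For pops this is Lemma~\ref{undo}.

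Suppose that the operation was a shift of stack $b$. In $Y'$, no robot of $T$ is in stack $b$, and the robots of $T$ in stack $-b$ are exactly those that were shifted. Pop all of stack $-b$, and undo this pop by Lemma~\ref{undo}, sparing $-b$. Then pop all of stack $b$, sparing $-b$; this pops no robot of $T$. The resulting arrangement still refines $Y$ on $T$. Stack $b$ now contains only robots based at leaves, while every robot of stack $-b$ has visited its base and is not based at a junction. Shift stack $-b$. This respects (\ref{tame}) and, since it reverses the order once more, it produces a refinement of $X$ on $T$.

The robots of $T$ thus retrace their sequences of bases. Every other robot was based at a leaf or a junction at some moment of the outward journey, which has only $m$ shifts. This proves (\ref{back}).
\end{proof}

When all bystanders are based at junctions, none of them has to be displaced.

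\begin{lemma}\label{convoy}
Suppose that no robot is based at a leaf. Let $S$ be a union of batches such that all robots outside $S$ are based at junctions and the bases of all robots of $S$ have the arm $b$. Then there is a program which advances the bases of $S$ by $b$, changes no other base, and ends with stack $-b$ equal to $S$ and stack $b$ empty. It does not merge batches, and it does not separate members of a batch whose bases have the same arms.
\end{lemma}

\begin{proof}
Pop all of stack $b$, which empties it. As long as some other stack contains a member of $S$, pop the batches above its highest member of $S$, sparing $b$, and send the batch of that member to stack $b$. By Lemma~\ref{pop}(\ref{nomerge}), $S$ remains a union of batches. By Lemma~\ref{pop}(\ref{spare}), stack $b$ eventually equals $S$. Now pop all of stack $-b$, sparing $b$, and shift stack $b$.
\end{proof}

The point of the next proposition is that its bound does not depend on the number of robots.

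\begin{proposition}\label{bounded}
Consider finitely many robots, each with a target vertex at distance at most $n-1$ from its position. There is a program under which every robot visits its target and, until it does so, stays within distance $4n+1$ of it.
\end{proposition}

\begin{proof}
We proceed in four steps. Between the journeys described below, we delete from the family all robots that have visited their targets. It suffices to keep the base of each robot within distance $4n$ of its target until that target is visited.\vspace{5pt}

{\bf Step 1:} Perform $(c,\varepsilon)$ for all directions $c$. Every robot is now in the interior of an edge $[v,v+e_i]$, and we choose $v$ as its base. The stacks $-e_i$ are empty, so this is an arrangement. Each base is within distance $n$ of the corresponding target.\vspace{5pt}

{\bf Step 2:} Call a robot \emph{confined} once it has been based at a leaf or a junction within distance $2n$ of its target. We claim that, under applications of Lemma~\ref{excursion}, the base of a confined robot stays within distance $2n$ of the target until the target is visited. For a junction, this is Lemma~\ref{excursion}(\ref{tame}). For a leaf, follow a shortest path from the leaf to the target, stopping at the first vertex which is a junction or the target. All neighbours of the earlier vertices of this path lie on the path. By Lemma~\ref{excursion}(\ref{tame}), the base cannot leave the path before the target is visited. This proves the claim.

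Suppose that some robot $r$ is not confined. Apply Lemma~\ref{excursion} to a shortest path from its base to its target, cut off at the first junction if there is one. This path has length at most $n$. Afterwards $r$ has visited its target or is confined. By Lemma~\ref{excursion}(\ref{back}), every other unconfined robot either becomes confined or regains the base it had in Step~1, and in the meantime its base stays within distance $2n$ of its target. We may therefore repeat this until all remaining robots are confined.\vspace{5pt}

{\bf Step 3:} Apply Lemma~\ref{excursion} in the same way to each remaining robot which is not based at a junction, one at a time. The paths may now be longer than $n$, but all robots are confined, so the claim of Step~2 applies to them. A robot based at a junction keeps its base. In the end, every remaining robot is based at a junction within distance $2n$ of its target. We call this junction its \emph{home}.\vspace{5pt}

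{\bf Step 4:} Let $r$ be a remaining robot and let $S$ be its batch. We describe a journey after which all robots are again based at their homes, and either $r$ has visited its target or the batch of $r$ is a proper subset of $S$. During the journey, each base stays within distance $2n$ of the corresponding home. Repeating this, first for $r$ and then for the other robots, proves the proposition.

Let $v_0,\dots,v_m$ be a shortest path from the home of $r$ to its target, so that $m\leqslant 2n$. If $m=0$, we simply pop $r$. Next, suppose that the homes of the members of $S$ do not all have the same arms, and choose a direction $c$ which is an arm of some but not all of them. Let $a$ be the stack of $S$. Pop the batches above $S$, bring $S$ to its bases, and perform $(c,\varepsilon),(a,\varepsilon)$. This splits $S$, as required.

In the remaining case, use Lemma~\ref{convoy} to advance $S$ by $v_1-v_0$, then by $v_2-v_1$, and so on. Stop after the $i$-th advance if $i=m$, or if the new bases of $S$ do not all have the same arms. Until we stop, these bases have the same arms as the base of $r$. So they are not leaves, they have the arm needed next, and $S$ remains a single batch.

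When we stop, $S$ is all of stack $-b$, where $b=v_i-v_{i-1}$, and stack $b$ is empty. Bring $S$ to its bases. If $i=m$, then $r$ has visited its target, and we perform $(-b,\varepsilon)$. If $i<m$, choose a direction $c$ which is an arm of some but not all of these bases; note that $c\neq -b$. Perform $(c,\varepsilon),(-b,\varepsilon)$, and send the top batch of stack $c$ to stack $-b$. This splits $S$ into two batches.

In both cases stack $-b$ equals $S$ and stack $b$ is empty. Shift stack $-b$. The members of $S$ are now based where they were before the $i$-th advance, and none of these bases is a leaf. Lemma~\ref{convoy} takes them home, one edge at a time, without merging batches. No robot outside $S$ has changed its base.
\end{proof}

\section{The universal sequence}

We pass from finitely many robots to all mazes by extending a program in stages, following the general scheme of \cite[\S4]{DT}.

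\begin{proposition}\label{stage}
Let $\Pi_0$ be a program and let $k\in\mathbb{N}$. There is a program $\Pi$ such that, in every maze, a robot which starts at the origin and obeys first $\Pi_0$ and then $\Pi$ visits, during $\Pi$, every vertex within distance $k$ of the origin.
\end{proposition}

\begin{proof}
Let $\lambda$ be the sum of the lengths of the moves of $\Pi_0$. Choose an integer $n\geqslant \lambda+k+1$, and put $R=k+4n+2$. Consider the pairs $(M,z)$, where $M$ is a maze and $z$ is a vertex of $M$ within distance $k$ of the origin. Call two pairs equivalent if they have the same $z$ and their mazes have the same edges in $[-R,R]^d$. There are finitely many equivalence classes.

For one representative $(M,z)$ of each class, take a robot in $M$ with target $z$, placed where $\Pi_0$ leaves it. Let $\Pi$ be the program given by Proposition~\ref{bounded}. From the beginning of $\Pi_0$ until it visits $z$ during $\Pi$, this robot stays in $[-R+1,R-1]^d$. Hence, for every equivalent pair $(M',z)$, the robot in $M'$ follows the same trajectory up to that moment.
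\end{proof}

\begin{theorem}\label{main}
Let $s_1\geqslant s_2\geqslant\cdots$ be elements of $\{1,\frac12,\frac14,\dots\}$ with $s_t\rightarrow0$ and $\sum s_t=\infty$. There are directions $a_1,a_2,\dots$ such that, in every maze in $\mathbb{Z}^d$, a robot which starts at the origin and obeys $(a_1,s_1),(a_2,s_2),\dots$ visits every vertex infinitely often.
\end{theorem}

\begin{proof}
If $\ell$ is a positive integer multiple of $s_t$, then $\ell=s_t+s_{t+1}+\dots+s_{t'}$ for some $t'$. Indeed, each remainder is a multiple of the next stride, so no partial sum jumps over $\ell$, and the series diverges. Thus the move $(a,\ell)$ can be carried out from time $t$ onward by repeating the direction $a$.

Suppose that we have chosen finitely many directions, and let $s$ be the next stride. At stage $k$, we first carry out $(e_1,s),(-e_1,s)$. In every maze, the robot now either lies on no edge parallel to $e_1$, or is free to travel a distance $s$ in the direction $e_1$. Therefore a further pair $(e_1,s'),(-e_1,s')$ with $s'\leqslant s$ does not change its position.

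Let $\Pi_0$ be the program carried out so far, and take $\Pi$ from Proposition~\ref{stage}. Carry out pairs $(e_1,s'),(-e_1,s')$, where $s'$ is the current stride, until all lengths in $\Pi$ are integer multiples of the current stride. This happens because $s_t\rightarrow0$. Then carry out $\Pi$. During stage $k$, the robot visits every vertex within distance $k$ of the origin. Performing the stages $k=1,2,\dots$ gives the required sequence.
\end{proof}

\begin{remark}
Before step $t$, the robot is at a point of $s_t\mathbb{Z}^d$. So every step in Theorem~\ref{main} is either completed or blocked altogether, just as in the original problem, and the robot stops at each vertex that it visits.
\end{remark}

\section{Unit stride: walls between rooms versus missing edges}

We now turn to steps of length $1$, and assume that $d\geqslant2$. Rescaling Proposition~\ref{stage}, with $\Pi_0$ empty, gives the following.

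\begin{corollary}\label{dilate}
For every $k$ there are an integer $L$ and a finite sequence of unit steps with the following property. For every maze $M$, a robot obeying this sequence in the dilated maze $LM$ visits $Lv$ for every vertex $v$ of $M$ within distance $k$ of the origin.
\end{corollary}

By compactness, the question of Leader and Spink is whether one can always take $L=1$ when $d=2$. Our $L$ depends on $k$. This dependence disappears if an obstruction is a wall halfway between two vertices, which the robot can walk up to.

Given a maze $M$, define a maze $M^+$ as follows. Each vertex $v$ of $M$ is replaced by a \emph{room}, the union of the segments $[7v,7v+3a]$ over all directions $a$. For every edge $[v,v+a]$ of $M$, we add the \emph{door} $[7v+3a,7v+4a]$. Thus $M^+$ is $7M$ with spurs of length $3$ attached. In each room we mark two points,
\[\langle v,0\rangle=7v\qquad\mbox{and}\qquad \langle v,1\rangle=7v-e_2.\]
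Words of unit steps are read from left to right.

\begin{lemma}\label{involutions}
There are words $\varphi,\sigma_1,\dots,\sigma_d$ and $\rho$ which act on the marked points of every maze $M^+$ as follows.
\begin{enumerate}
\item The word $\varphi$ exchanges $\langle v,0\rangle$ and $\langle v,1\rangle$ for every $v$.
\item The word $\sigma_i$ exchanges $\langle v,0\rangle$ and $\langle v+e_i,1\rangle$ for every edge $[v,v+e_i]$ of $M$, and fixes all other marked points.
\item The word $\rho$ fixes all marked points. Every vertex of the room of $v$ is visited during $\rho$ from at least one of the starting points $\langle v,0\rangle$, $\langle v,1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E,W,N,S$ for unit steps in the directions $e_1,-e_1,e_2,-e_2$. The word $\varphi=EN^2WS$ has property (1). Let
\[\kappa=E^7S^2W^3N^3W^7SW^3E^3S^2E^3N^3E^3W^3S.\]
The table gives the first two coordinates of the robot, relative to the centre of its current room, as it obeys $\kappa$. An asterisk marks the passage to a neighbouring room.
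\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\mbox{from }\langle v,0\rangle}&\multicolumn{2}{c}{\mbox{from }\langle v,1\rangle}\\
&\mbox{east door}&\mbox{no east door}&\mbox{west door}&\mbox{no west door}\\ \hline
E^7&(0,0)^*&(3,0)&(0,-1)&(0,-1)\\
S^2&(0,-2)&(3,0)&(0,-3)&(0,-3)\\
W^3&(0,-2)&(0,0)&(0,-3)&(0,-3)\\
N^3&(0,1)&(0,3)&(0,0)&(0,0)\\
W^7&(0,1)&(0,3)&(0,0)^*&(-3,0)\\
S&(0,0)&(0,2)&(0,-1)&(-3,0)\\
W^3&(-3,0)&(0,2)&(0,-1)&(-3,0)\\
E^3&(0,0)&(0,2)&(0,-1)&(0,0)\\
S^2&(0,-2)&(0,0)&(0,-3)&(0,-2)\\
E^3&(0,-2)&(3,0)&(0,-3)&(0,-2)\\
N^3&(0,1)&(3,0)&(0,0)&(0,1)\\
E^3&(0,1)&(3,0)&(3,0)&(0,1)\\
W^3&(0,1)&(0,0)&(0,0)&(0,1)\\
S&(0,0)&(0,-1)&(0,-1)&(0,0)
\end{array}
\]
No other door is tested. The four final positions are $\langle v+e_1,0\rangle$, $\langle v,1\rangle$, $\langle v-e_1,1\rangle$ and $\langle v,0\rangle$. Hence $\sigma_1=\kappa\varphi$ has property (2). For $i\geqslant3$, we obtain $\sigma_i$ from $\sigma_1$ by using $\pm e_i$ in place of $\pm e_1$.

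The word $WN$ takes $\langle v,0\rangle$ to $7v-e_1$ and $\langle v,1\rangle$ to $7v$, and the word $SE$ takes these two points back. Let $\sigma_1^*$ be obtained from $\sigma_1$ by interchanging the roles of $e_1$ and $e_2$. Then
\[\sigma_2=\varphi\,(WN)\,\sigma_1^*\,(SE)\,\varphi\]
has property (2).

Finally, let $\rho_i$ consist of three steps in the direction $e_i$, six in the direction $-e_i$, and three more in the direction $e_i$. We take for $\rho$ the product of the words $\rho_i$ with $i\neq2$ and the word $(WN)\rho_2(SE)$.
\end{proof}

Single steps are not invertible, but the words $\varphi$ and $\sigma_i$ act as involutions. The robot can therefore backtrack exactly, as it can with Kouck\'y's exploration sequences \cite{Koucky}.

\begin{theorem}\label{rooms}
There is one sequence of unit steps which solves $M^+$ for every maze $M$ in $\mathbb{Z}^d$. For $k\geqslant1$, it visits all vertices of the room of $v$ within $C^k$ steps whenever $v$ is within distance $k$ of the origin in $M$, where $C$ depends only on $d$.
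\end{theorem}

\begin{proof}
List all finite products $u$ of the words $\varphi,\sigma_1,\dots,\sigma_d$ in order of the number of factors. Let $\overline{u}$ be the product of the same factors in the opposite order, and concatenate the blocks $u\rho\,\overline{u}$. By Lemma~\ref{involutions}, the robot is back at the origin $\langle0,0\rangle$ after every block.

An edge of $M$ can be crossed in either direction by one of the $\sigma_i$, preceded by $\varphi$ if necessary. So if $v$ is within distance $k$ of the origin, then each of $\langle v,0\rangle$ and $\langle v,1\rangle$ is reached by some $u$ with at most $2k+1$ factors. The two corresponding blocks visit the whole room of $v$. There are at most $(d+1)^{2k+2}$ products with at most $2k+1$ factors, and each of their blocks has length $O(k)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} does not use the commutativity of $\mathbb{Z}^d$. It applies equally to the subtrees of the Cayley tree of the free group on $e_1,e_2$, and for these the conclusion is false with unit stride. To see this, we adapt an observation from \cite[\S2]{DT}. Divide a given sequence of directions into maximal runs along a single axis. Let $M$ be the path whose $j$-th edge points in the last direction of the $j$-th finite run, together with one more edge at the origin, perpendicular to the first run. By induction, the robot is at the $j$-th vertex of the path at the end of the $j$-th run, and it never crosses the extra edge. A positive answer to the original question of Leader and Spink would therefore have to use the geometry of the lattice.
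\end{remark}

\begin{thebibliography}{00}

\bibitem{AKLLR} R. Aleliunas, R.M. Karp, R.J. Lipton, L. Lov\'asz and C. Rackoff, {\em Random walks, universal traversal sequences, and the complexity of maze problems}, 20th Annual Symposium on Foundations of Computer Science (1979) 218--223.

\bibitem{Aru} J. Aru, C. Groenland, T. Johnston, B. Narayanan, A. Roberts and A. Scott, {\em Exceptional graphs for the random walk}, arXiv:1805.06277.

\bibitem{Bennett} C.H. Bennett, {\em Logical reversibility of computation}, IBM Journal of Research and Development {\bf 17} (1973) 525--532.

\bibitem{DT} S. David and M. Tiba, {\em Solvability of mazes by blind robots}, arXiv:1804.05439.

\bibitem{Koucky} M. Kouck\'y, {\em Universal traversal sequences with backtracking}, Journal of Computer and System Sciences {\bf 65} (2002) 717--726.

\bibitem{TLL} K.G. Timperi, A.J. LaValle and S.M. LaValle, {\em Universal plans: one action sequence to solve them all!}, arXiv:2407.02090.

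\end{thebibliography}
\end{document}
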